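\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ez}{\mathbb E_0}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\defn}[1]{\textbf{#1}}

\begin{document}

\title[Increasing unions cannot be treed in stages]{Increasing unions of hyperfinite equivalence relations cannot be treed in stages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the universal increasing union of hyperfinite Borel equivalence relations has no Borel treeing in which each edge is decided by finitely many stages of the union. Nor does it have a witness to hyperfiniteness of this kind, even on its acyclic part. This gives a negative answer to the finitary form of the union problem of Dougherty--Jackson--Kechris; the unrestricted problem remains open. We also show that a witness to the hyperfiniteness of a subrelation need not extend to a larger hyperfinite relation. The proof combines a determinacy argument, which splices segments of lines into new lines, with a descent on countable ordinals.
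\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is the following question, whose answer turns out to be negative.

\begin{question}\label{q:intro}
Suppose that hyperfinite Borel equivalence relations $E_0\subseteq E_1\subseteq\dotsb$ are revealed one at a time. Can one build a treeing of their union by laying down edges, each on the basis of the finitely many relations seen so far, and never removing one?
\end{question}

Behind Question~\ref{q:intro} is the \emph{union problem} \cite{DJK,JKL}, which asks whether an increasing union of hyperfinite Borel equivalence relations is hyperfinite. As far as we know, it is open whether such a union must even be treeable. Modulo a null set both answers are positive, and the classical proof has exactly the form described in Question~\ref{q:intro}. In the purely Borel setting, Chen--Tserunyan--Tucker-Drob \cite[\S5]{CTT} recently built treeings of certain increasing unions in this way, as the main step in their solution of the finite index over treeable problem.

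To make the question precise we use a universal example, the relation $R_\omega$ of \S\ref{sec:universal}. Each of its classes is a connected graph with edges colored by natural numbers. The components spanned by the first $n$ colors, called \defn{$n$-components}, carry labels which witness their hyperfiniteness. Every increasing union of hyperfinite relations embeds into $R_\omega$, so the union problem asks whether $R_\omega$ is hyperfinite. A set $A\subseteq R_\omega$ is \defn{finitary} if, for each pair in $A$, some $n$-component containing the pair already guarantees its membership in $A$, whatever the rest of the graph may be. The stage $n$ may depend on the pair. The dependence on the $n$-component, which is usually infinite, may be of arbitrary Borel complexity.

\begin{theorem}[Theorem~\ref{thm:main}]\label{intr:main}
The relation $R_\omega$ has no finitary Borel treeing. Moreover, even after restricting to the classes whose graphs are trees, it is not an increasing union of finitary finite Borel subequivalence relations.
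\end{theorem}

A \defn{filtration} of an equivalence relation is an increasing sequence of finite Borel subequivalence relations which exhausts it. Any single finite Borel subrelation of a hyperfinite relation is the first term of some filtration \cite[Lemma~5.1]{MT}. If entire filtrations could be extended in the same way, a diagonal argument would solve the union problem, and modulo a null set they can be (Remark~\ref{rmk:measure}). Our method shows that this fails for Borel relations, with no finitary restriction.

\begin{corollary}[Corollary~\ref{cor:extension}]\label{intr:extension}
There are hyperfinite Borel equivalence relations $F\subseteq E$ and a filtration $(F_k)_k$ of $F$, with $F_k$-classes of size at most $2^k$, such that for every filtration $(H_m)_m$ of $E$, some $F_k$ is contained in no $H_m$.
\end{corollary}

\subsection{Unions, uniformity and determinacy}

The known positive results on the union problem assume some uniformity. Boykin--Jackson \cite{BJ} assume that the union is Borel bounded. Gao--Jackson \cite{GJ} treat actions of countable abelian groups, and Conley--Jackson--Marks--Seward--Tucker-Drob \cite[Theorem~7.3]{CJMST2} treat increasing unions of locally finite graphs of finite Borel asymptotic dimension. Further union theorems of this type are due to Naryshkin--Vaccaro \cite{NV} and Greb\'ik--Marks--Rozho\v{n}--Shinko \cite{GMRS}. In the other direction, Frisch--Shinko--Vidny\'anszky \cite{FSV} showed that a counterexample would make hyperfiniteness a $\boldsymbol\Sigma^1_2$-complete property.

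Since $R_\omega$ is hyperfinite modulo a null set for every measure, and modulo a meager set for every compatible Polish topology, an obstruction must have another source. Ours comes from the determinacy method of Marks \cite{M1}. We borrow three ideas from its later development: playing countably many strategies against each other \cite{M2}, confining the players to a hyperfinite structure \cite{CJMST1}, and applying Baire category to the parameters of the game \cite{BCGGRV}. In those arguments the players control the two sides of a cut in a tree. Here they control two interleaved, generically chosen sets of branches along a pair of lines. This allows a strategy to keep a given Borel function small on an \emph{edge}, while leaving room for the same to be done at the next edge of an infinite path.

\subsection{Proof outline}

Call an edge \emph{settled} at stage $n$ if its $n$-component guarantees that the construction has joined its endpoints. We produce, at some finite stage, a recurrent family of bi-infinite lines all of whose edges are settled.

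\begin{enumerate}
\item Given a recurrent family of lines at stage $n$, we assemble copies of it into larger trees, using edges of a new color, while preserving hyperfiniteness (\S\ref{sec:assemblies}).
\item Given a countable partition of the old edges and a countable Borel partition of the new edges, we use games to find a recurrent family of lines at stage $n+1$ which meets only finitely many parts (Proposition~\ref{prop:splice}).
\item Since every edge is eventually settled, each edge has a countable ordinal rank, which measures how long it can remain unsettled. Step (2) lowers the supremum of the ranks along a family of lines, so this supremum can be brought down to $0$ (Theorem~\ref{thm:descent}).
\item A recurrent family of settled lines is incompatible with a filtration and, after doubling, with a treeing (\S\ref{sec:main}).
\end{enumerate}

\subsection{Scope of the result}

We do not solve the union problem. Theorem~\ref{intr:main} does not exclude constructions which revise their decisions an unpredictable number of times, or which separate cases according to the entire infinite sequence of relations. Steps (1) and (2) apply to arbitrary Borel functions. The finitary hypothesis is needed for the well-foundedness in step (3), and we do not know how to remove it.

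\section{Preliminaries}

\subsection{Countable Borel equivalence relations}

We use \cite{K} for descriptive set theory. A \defn{treeing} of a countable Borel equivalence relation is an acyclic Borel graph whose components are its classes. The relation is \defn{hyperfinite} if it has a filtration. We write $\Ez$ for eventual equality on $2^\N$. Every hyperfinite Borel equivalence relation is generated by a Borel automorphism and has an injective Borel reduction to $\Ez$ \cite[Theorems~5.1 and~7.1]{DJK}.

\subsection{The universal increasing union}\label{sec:universal}

\begin{definition}
Let $1\le n\le\omega$. An \defn{$n$-graph} is a nonempty connected graph $G$, with a proper edge coloring by the numbers $m<n$ and vertex labelings $\xi_m:G\to2^\N$ for $m<n$, such that $\xi_m$ maps each component spanned by the colors $\le m$ injectively into a single $\Ez$-class. An \defn{$n$-tree} is an acyclic $n$-graph.

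For finite $1\le k\le n$, a \defn{$k$-component} of $G$ is a component spanned by the colors $<k$, equipped with $\xi_0,\dots,\xi_{k-1}$. It is a $k$-graph, and we call $G$ an \defn{extension} of it. The \defn{trivial extension} of a $k$-graph to stage $n$ has no new edges, and $\xi_m=\xi_{k-1}$ for $k\le m<n$.
\end{definition}

Any two vertices of an $n$-graph are distinguished by a label, so $n$-graphs have no nontrivial automorphisms. Let $X_n$ be the set of isomorphism types of rooted $n$-graphs. It is a standard Borel space, since vertices can be named by words in the colors. Let $R_n$ be the equivalence relation on $X_n$ given by moving the root. We identify each $R_n$-class with the corresponding graph.

Lying in the same $n$-component is a hyperfinite subrelation of $R_\omega$. Indeed, it is filtered by the relations ``$u,v$ lie in the same $n$-component, and $\xi_{n-1}(u),\xi_{n-1}(v)$ agree at all coordinates $\ge k$''. These subrelations increase to $R_\omega$.

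\begin{proposition}
Every increasing union $E=\bigcup_nE_n$ of hyperfinite Borel equivalence relations is Borel isomorphic to the restriction of $R_\omega$ to an invariant Borel set, with $E_n$-classes corresponding to $(3n+3)$-components.
\end{proposition}

\begin{proof}
Choose Borel graphs $G_n$ of degree at most $2$ generating $E_n$. By \cite[4.6]{KST}, the edges of $G_n\setminus\bigcup_{m<n}G_m$ have a proper Borel coloring by $3n,3n+1,3n+2$. Let $\xi_{3n}=\xi_{3n+1}=\xi_{3n+2}$ be an injective Borel reduction of $E_n$ to $\Ez$. Each $E$-class is now an $\omega$-graph, and we send a point to its class rooted at that point.
\end{proof}

\begin{definition}
Let $A\subseteq R_\omega$ and $n<\omega$. An $n$-graph $C$ \defn{certifies} a pair $(u,v)$ of its vertices if $(u,v)\in A$ in every $\omega$-graph extending $C$. We call $A$ \defn{finitary} if each pair in $A$ is certified by an $n$-component containing it, for some $n<\omega$. When working on the invariant Borel set of $\omega$-trees, we quantify only over $\omega$-trees.
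\end{definition}

For example, if $A_n\subseteq R_n$ are arbitrary Borel sets, then the union of their pullbacks to $R_\omega$ is finitary. This is the situation of Question~\ref{q:intro}.

\subsection{Borel families of games}

We need to choose winning strategies generically continuously. Regularity results of this kind are known; see \cite{K2,BCGGRV,KL}. We include a short proof of the form we use.

\begin{lemma}\label{lem:select}
Let $Q$ be a Polish space and $A\subseteq Q\times\N^\N$ be Borel. On a dense $G_\delta$ subset of $Q$, there is a continuous map assigning to each $q$ a player and a winning strategy for that player in the game with payoff $A_q$.
\end{lemma}

\begin{proof}
Force with the nonempty open subsets of $Q$, and let $g$ be the generic point. By Borel determinacy \cite[20.5]{K} in the extension, some player has a winning strategy for $A_g$. Names for reals in Cohen forcing are given by Borel functions of the generic point. Hence there is a Borel function $f$ in the ground model such that $f(g)$ is forced to be such a player and strategy.

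The set $C$ of $q$ for which $f(q)$ is winning is coanalytic, so it has the Baire property. If it were not comeager, it would be disjoint from a nonmeager Borel set $B$. The statement $B\cap C=\emptyset$ is $\boldsymbol\Pi^1_2$, so by Shoenfield absoluteness it would hold in the extension. But some condition forces $g\in B$. Thus $C$ is comeager. Finally, $f$ is continuous on a dense $G_\delta$ set.
\end{proof}

In our games the owner of each move will depend on $q$. Lemma~\ref{lem:select} still applies: let both players announce every move, and count only the owner's announcement.

\subsection{Line systems}

An \defn{edge-rooted $n$-tree} is a pair $(T,e)$, up to isomorphism, where $e$ is an oriented edge of the $n$-tree $T$. We say $(T',e')$ \defn{extends} $(T,e)$ if $e'$ lies in an $n$-component of $T'$ which, rooted at $e'$, is isomorphic to $(T,e)$.

\begin{definition}\label{def:line}
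A \defn{line system at stage $n<\omega$} consists of a nonempty Polish space $Z$, a homeomorphism $\sigma$ of $Z$, and a Borel map $z\mapsto(T_z,e_z)$ to the edge-rooted $n$-trees, such that:
\begin{enumerate}
\item[(a)] $(T_{\sigma z},e_{\sigma z})\cong(T_z,e')$ for an edge $e'$ which continues $e_z$ without backtracking;
\item[(b)] for all nonempty open $O,O'\subseteq Z$, there are arbitrarily large $L$ with $O\cap\sigma^{-L}O'\ne\emptyset$.
\end{enumerate}
The pairs $(T_z,e_z)$ are the \defn{edges of the system}.
\end{definition}

By (a) and rigidity, all the trees $T_{\sigma^iz}$ are canonically identified with $T_z$. Under this identification, $e_{\sigma^iz}=(v_i,v_{i+1})$ for a bi-infinite line $(v_i)_{i\in\Z}$ in $T_z$. A line system remains one if we restrict it to an invariant dense $G_\delta$ set, or extend all of its trees trivially to a later stage.

\begin{example}\label{ex:odometer}
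Let $Z\subseteq2^\N$ consist of the sequences that are not eventually constant, and let $\sigma$ be the odometer. Let $T_z$ be the orbit of $z$, with the edge $\{y,\sigma y\}$ colored $y(0)$ and with $\xi_0(y)=\xi_1(y)=y$. Taking $e_z=(z,\sigma z)$ gives a line system at stage $2$.
\end{example}

\section{Hyperfinite assemblies of a line system}\label{sec:assemblies}

Fix a line system $Z$ at stage $n$. We describe a class of $(n+1)$-trees made from its trees, and a way of coding them by reals.

Let $\Lambda$ be the Polish space of $\lambda\in\N^\Z$ which are unbounded on both half-lines. Let $\sigma$ act on $Z\times\Lambda$ by $\sigma(z,\lambda)=(\sigma z,(\lambda_{i+1})_i)$. For $i\ne i'$, put
\[
\ell_\lambda(i,i'):=\max\{\lambda_t\mid \min(i,i')\le t<\max(i,i')\}.
\]
For fixed $i$ and $k$, only finitely many $i'$ satisfy $\ell_\lambda(i,i')\le k$.

\begin{definition}
The \defn{piece} $P(z,\lambda)$ is the $n$-tree $T_z$ with each $v_i$ marked by $\sigma^i(z,\lambda)$. An \defn{assembly} is a tree obtained from disjoint pieces by adding oriented edges of color $n$, called \defn{bridges}, between marked vertices, at most one at each vertex.

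Bridges have \defn{height} $0$. The height of an edge of $P(z,\lambda)$ is the least $k$ such that the $\xi_{n-1}$-labels of its endpoints agree at all coordinates $\ge k$ and, if the edge is $\{v_i,v_{i+1}\}$, also $\lambda_i\le k$. An assembly is \defn{tame} if for every $k$, the edges of height $\le k$ span finite components.
\end{definition}

\begin{lemma}\label{lem:label}
There is a Borel, isomorphism-invariant way to equip every tame assembly with a labeling $\xi_n$ that makes it an $(n+1)$-tree.
\end{lemma}

\begin{proof}
We first show that tame assemblies are rigid. Let $g$ be an automorphism and $v$ be a vertex. For large $k$, the vertices $v$ and $gv$ lie in the same component of height $\le k$. This is a finite $g$-invariant subtree, so $g$ fixes a vertex or inverts an edge. It cannot invert a bridge, which is oriented, or an edge of a piece, whose endpoints have different labels. So $g$ fixes a vertex, and it is the identity because the coloring is proper.

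Rooted tame assemblies form a standard Borel space. By rigidity, the classes of the rerooting relation may be identified with the assemblies themselves. The heights give a filtration of this relation. Let $\xi_n$ be an injective Borel reduction of it to $\Ez$.
\end{proof}

From now on we regard tame assemblies as $(n+1)$-trees. Their $n$-components are their pieces.

The players of our games will build parts of an assembly, and must be prevented from destroying tameness. We do this by giving each part a budget. A \defn{profile} is a nondecreasing function $s:\N\to\N$. The profiles form a closed set $\cP\subseteq\N^\N$. Write $\Z^*:=\Z\setminus\{0\}$. An \defn{anchor} is a tuple
\[
a=(z,\lambda,(s^i)_{i\in\Z^*})\in Z\times\Lambda\times\cP^{\Z^*}.
\]
It \defn{obeys} a profile $s$ if
\begin{equation}\label{eq:obey}
s^i(k)<s(k)\quad\text{whenever }\ell_\lambda(0,i)\le k.
\end{equation}

Fix a Borel bijection by which each element of $\N^\N$ codes a pair $(\epsilon,a)$, where $\epsilon\in\{\mathrm{in},\mathrm{out}\}$ and $a$ is an anchor. Fix also a bijection $\langle\cdot,\cdot\rangle:\Z\times\N\to\N$ with $\langle i,m\rangle\ge m$. The $i$th \defn{column} of $x\in\N^\N$ is $x_{[i]}(m):=x(\langle i,m\rangle)$.

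\begin{definition}\label{def:branch}
For $r\in\N^\N$ and $s\in\cP$, the \defn{branch} $B(r,s)$ is defined as follows. If $r$ is identically zero, it is empty. Otherwise, obtain $x$ by deleting from $r$ its initial zeros and its first nonzero entry, and let $x_{[0]}$ code $(\epsilon,a)$, where $a=(z,\lambda,(s^i)_i)$. If $a$ does not obey $s$, the branch is empty. If it does, the branch consists of
\begin{itemize}
\item the piece $P(z,\lambda)$;
\item a bridge with one end at $v_0$ and one free end, oriented into or out of this piece according to $\epsilon$;
\item for each $i\in\Z^*$, the branch $B(x_{[i]},s^i)$, attached by its free end to $v_i$.
\end{itemize}
The last clause is to be unfolded indefinitely, starting from the first piece.
\end{definition}

Prefixing zeros to $r$ does not change $B(r,s)$. We will use this to delay moves.

Put $I:=\{-,+\}\times\Z^*$. Given anchors $a^\pm=(z^\pm,\lambda^\pm,(s^{\pm,i})_i)$ and reals $\vec r=(r_p)_{p\in I}$, form an assembly $K(a^-,a^+,\vec r\,)$ as follows. Join $P(z^-,\lambda^-)$ to $P(z^+,\lambda^+)$ by a \defn{central bridge} from $v_0^-$ to $v_0^+$. Then attach $B(r_{\pm,i},s^{\pm,i})$ at $v_i^\pm$ for each $(\pm,i)\in I$. This assembly, rooted at its central bridge, is a Borel function of the data.

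\begin{lemma}\label{lem:tame}
$K(a^-,a^+,\vec r\,)$ is always tame.
\end{lemma}

\begin{proof}
The assembly is locally finite, so by K\H{o}nig's lemma it suffices to exclude a ray of edges of height $\le k$. Such edges span finite components within each piece. Hence the ray would cross infinitely many bridges, eventually moving away from the central one. Whenever it enters a branch with profile $s$ and leaves the first piece of that branch at $v_i$, we have $\ell_\lambda(0,i)\le k$. By \eqref{eq:obey}, the next branch has a profile $s^i$ with $s^i(k)<s(k)$. This cannot happen forever.
\end{proof}

\section{Splicing line systems}\label{sec:splice}

The following is the combinatorial core of the paper.

\begin{proposition}\label{prop:splice}
Let $Z$ be a line system at stage $n$, let $\beta:Z\to\N$ be Baire measurable, and let $c$ be a Borel function from the edge-rooted $(n+1)$-trees to $\N$. Then there are $b\in\N$ and a line system at stage $n+1$, each of whose edges $(T,e)$ satisfies one of the following:
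\begin{enumerate}
\item[(i)] $e$ has color $n$ and $c(T,e)\le b$;
\item[(ii)] $(T,e)$ extends $(T_z,e_z)$ for some $z\in Z$ with $\beta(z)\le b$.
\end{enumerate}
\end{proposition}

The proof occupies this section. After restricting to an invariant dense $G_\delta$ subset of $Z$, we may assume that $\beta$ is continuous.

\subsection{Controlling one bridge}

A \defn{type} is a triple $\tau=(a^-,a^+,H)$, where $a^\pm$ are anchors and $H\subseteq I$. Types form a Polish space in the product topology.

For a type $\tau$ and $b\in\N$, the game $\mathsf G(\tau,b)$ is played by Helper and Spoiler, who together produce reals $(r_p)_{p\in I}$ one digit at a time. The digit $r_{\pm,i}(m)$ has \defn{time} $|i|+m$. Digits are played in order of time, and the finitely many ties at each time are broken in a fixed way, independent of $\tau$ and $b$. Helper plays the digits of $r_p$ for $p\in H$, and Spoiler plays the others. Helper wins if $c\le b$ at the central bridge of $K(a^-,a^+,\vec r\,)$. By Lemmas~\ref{lem:label} and~\ref{lem:tame}, this is a Borel family of games.

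\begin{lemma}\label{lem:helper}
For some $b$, Helper has a winning strategy in $\mathsf G(\tau,b)$ for a nonmeager set of $\tau$.
\end{lemma}

\begin{proof}
Suppose not. By determinacy and the Kuratowski--Ulam theorem \cite[8.41]{K}, there are anchors $a^\pm$ and a comeager set $C\subseteq2^I$ such that Spoiler wins $\mathsf G((a^-,a^+,H),b)$ for all $H\in C$ and all $b$.

For each $b$, the map $f\mapsto H_b:=I\setminus f^{-1}(b)$ from $\N^I$ to $2^I$ is continuous and open. So some $f$ has $H_b\in C$ for every $b$. Produce $\vec r$ in the prescribed order, choosing the digits of $r_p$ by Spoiler's winning strategy in $\mathsf G((a^-,a^+,H_b),b)$ for $b=f(p)$. The result is consistent with all of these strategies. Hence $c>b$ at the central bridge for every $b$, which is absurd.
\end{proof}

Fix such a number $b_0$. By Lemma~\ref{lem:select}, there are a nonempty open set $V$ of types and a dense $G_\delta$ set $W\subseteq V$ on which we can continuously choose winning strategies for Helper in $\mathsf G(\tau,b_0)$. We may assume that $V$ is a basic open set. Thus, for some $R$, it is defined by conditions $z^\pm\in O^\pm$, with $O^\pm\subseteq Z$ open, together with separate conditions on $\lambda_i^\pm$, on $s^{\pm,i}$, and on whether $(\pm,i)\in H$, for $|i|\le R$ only.

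By Definition~\ref{def:line}(b), there is $L\ge2R+2$ with $O^+\cap\sigma^{-L}O^-\ne\emptyset$. Choose a nonempty open subset $O$ of this intersection on which $\beta\circ\sigma^i$ is constant for each $0\le i<L$. Let $b\ge b_0$ bound these constants.

\subsection{Generic chains}

Our new lines will enter each piece at $v_0$ and leave it at $v_L$. The branches of the piece will be divided between the Helpers of these two bridges.

A \defn{block} is a tuple $w=(z,\lambda,(u^i)_{i\in\Z},o)$, where $(z,\lambda)\in Z\times\Lambda$, each $u^i$ is a profile, and $o:\Z\setminus\{0,L\}\to\{-,+\}$. It has two anchors,
\[
a^+(w):=(z,\lambda,(u^i)_{i\in\Z^*}),\qquad
a^-(w):=(\sigma^L(z,\lambda),(u^{L+i})_{i\in\Z^*}).
\]
Two blocks $w,w'$ determine the type
\[
\tau(w,w'):=\bigl(a^-(w),\ a^+(w'),\ \{(-,i)\mid o(L+i)=-\}\cup\{(+,i)\mid o'(i)=+\}\bigr).
\]
This map is continuous and open. Indeed, it forgets the profiles $u^L$ and $u'^{\,0}$, and is otherwise a homeomorphism onto the clopen set of types with $(-,-L),(+,L)\notin H$.

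Let $U$ be the open set of blocks with $z\in O$ which satisfy the ``$+$'' conditions of $V$ around $0$ and the ``$-$'' conditions of $V$ around $L$. Thus $\tau(U\times U)\subseteq V$. Since $[-R,R]$ and $[L-R,L+R]$ are disjoint, $U$ is nonempty. Membership in $U$ does not depend on $u^0$, $u^L$ or $\lambda_{R+1}$.

A \defn{chain} is a sequence $\mathbf w=(w_j)_{j\in\Z}\in U^\Z$ such that $\ell_j(0,L)$ is unbounded both as $j\to+\infty$ and as $j\to-\infty$. Here and below, a subscript $j$ refers to the data of $w_j$. Chains form a shift-invariant dense $G_\delta$ subset of $U^\Z$.

Seen from one bridge, the rest of the chain must look like a pair of branches that Spoiler could have played. We therefore enlarge the profiles at $0$ and $L$. Put $s_j^i:=u_j^i$ for $i\ne0,L$, and, with $\max\emptyset=0$,
\begin{align*}
s_j^L&:=u_j^L+D_{j+1}^+,& D_j^+(k)&:=\max\{1+s_j^i(k)\mid i\ne0,\ \ell_j(0,i)\le k\},\\
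s_j^0&:=u_j^0+D_{j-1}^-,& D_j^-(k)&:=\max\{1+s_j^i(k)\mid i\ne L,\ \ell_j(L,i)\le k\}.
\end{align*}
Each maximum is over a finite set. For fixed $k$, each recursion stops at the first block with $\ell_j(0,L)>k$. So these functions are well-defined profiles, and they depend continuously on the chain. Moreover, $D_j^+$ depends only on the blocks of index $\ge j$, and $D_j^-$ only on those of index $\le j$.

Let $\tilde w_j\in U$ be $w_j$ with each $u_j^i$ replaced by $s_j^i$. By construction,
\begin{equation}\label{eq:chainobeys}
a^+(\tilde w_{j+1})\text{ obeys }s_j^L,\qquad a^-(\tilde w_{j-1})\text{ obeys }s_j^0.
\end{equation}
Put $\tau_j(\mathbf w):=\tau(\tilde w_{j-1},\tilde w_j)\in V$. We check that enlarging the profiles has not destroyed genericity.

\begin{lemma}\label{lem:generic}
The set $\Omega$ of chains with $\tau_j(\mathbf w)\in W$ for all $j$ is a shift-invariant dense $G_\delta$ subset of $U^\Z$.
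\end{lemma}

\begin{proof}
By continuity and shift-equivariance, it suffices to show that $\tau_0^{-1}(W')$ is dense whenever $W'\subseteq V$ is open and dense. The type $\tau_0(\mathbf w)$ is obtained from $\tau(w_{-1},w_0)$ by adding $D_{-2}^-$ to the profile at $(-,-L)$ and $D_1^+$ to the profile at $(+,L)$. Write this as
\[
\tau_0(\mathbf w)=\Phi(w_{-1},w_0,D_{-2}^-,D_1^+),
\]
where $\Phi:U^2\times\cP^2\to V$ is continuous. The last two arguments do not depend on $w_{-1}$ or $w_0$.

Let $\prod_jN_j$ be a nonempty basic open subset of $U^\Z$, with $N_j=U$ for $|j|>J$, where $J\ge2$. A basic open set of blocks prescribes only finitely many values of finitely many profiles. So we can choose $w_j\in N_j$, for $|j|\le J+1$ and $j\ne-1,0$, such that all the $u_j^i$ are bounded by one constant $M$. Choose the blocks with $|j|>J+1$ so that the unboundedness condition on chains holds.

For each $t\in\N$, modify the two blocks $w_{\pm(J+1)}$ by setting $\lambda_{R+1}:=t+1$. For $k\le t$, the recursions now stop at these blocks or earlier, and hence
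\[
D_{-2}^-(k),\ D_1^+(k)\le(J+1)(M+1).
\]
Along a subsequence of $t\to\infty$, the profiles $D_{-2}^-$ and $D_1^+$ therefore converge pointwise to \emph{bounded} profiles $D^-$ and $D^+$.

Adding a bounded profile is an open map $\cP\to\cP$. To see this, identify $\cP$ with $\N^\N$ by taking the initial value and the successive increments; the map then translates finitely many coordinates. It follows that $\Phi(\cdot,\cdot,D^-,D^+)$ is open, so it sends some $(w_{-1},w_0)\in N_{-1}\times N_0$ into $W'$. For large $t$ in our subsequence, the resulting chain lies in $\prod_jN_j$ and satisfies $\tau_0(\mathbf w)\in W'$.
\end{proof}

\subsection{Controlling all the bridges}

\begin{proof}[Proof of Proposition~\ref{prop:splice}]
Fix $\mathbf w\in\Omega$. We play all of the games $\mathsf G_j:=\mathsf G(\tau_j(\mathbf w),b_0)$ at once, with Helper following the chosen strategies.

In $\mathsf G_j$, identify the position $(+,i)$ with the \defn{site} $(j,i)$, and the position $(-,i)$ with the site $(j-1,L+i)$. A site $(j,i)$ with $i\ne0,L$ occurs in $\mathsf G_j$ and in $\mathsf G_{j+1}$. According to $o_j(i)$, it belongs to Helper in one of these games and to Spoiler in the other. Let $h_j^i$ denote the real that Helper will play there. The site $(j,L)$ occurs only in $\mathsf G_j$, the site $(j,0)$ occurs only in $\mathsf G_{j+1}$, and both belong to Spoiler.

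At the site $(j,i)$, Spoiler plays the real $r_j^i$ specified as follows.
\begin{itemize}
\item For $i\ne0,L$, it consists of $|i|+L+1$ zeros followed by $h_j^i$.
\item $r_j^L$ is $1$ followed by the real $x$ such that $x_{[0]}$ codes $(\mathrm{in},a^+(\tilde w_{j+1}))$ and $x_{[i]}=r_{j+1}^i$ for $i\ne0$.
\item $r_j^0$ is $1$ followed by the real $x$ such that $x_{[0]}$ codes $(\mathrm{out},a^-(\tilde w_{j-1}))$ and $x_{[i]}=r_{j-1}^{L+i}$ for $i\ne0$.
\end{itemize}

To see that this is not circular, we claim that each digit $r_j^i(m)$ is either determined by $\mathbf w$ alone, or is a copy of a digit played by some Helper at a time $<m$. The digit $h_j^i(m')$ has time $|i|+m'$ or $|i-L|+m'$, so at most $|i|+L+m'$. This proves the claim for $i\ne0,L$. For $i\in\{0,L\}$, the digit $r_j^i(m)$ is either determined by $\mathbf w$ or equal to some $r_{j\pm1}^{i'}(m')$ with $m'<m$. So the claim follows by induction on $m$.

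A digit of time $t$ has index $m\le t$. Thus, once every game has been played through time $t-1$, all of Spoiler's digits of time $t$ are known, and every game can be played through time $t$. This defines all the plays. They are Borel functions of $\mathbf w$ and commute with the shift.

Let $K_{\mathbf w}$ be the following assembly. Take the piece of each block $w_j$, and add a bridge from $v_L$ in piece $j-1$ to $v_0$ in piece $j$. At each site $(j,i)$ with $i\ne0,L$, attach
\[
B(h_j^i,s_j^i)=B(r_j^i,s_j^i).
\]
By \eqref{eq:chainobeys} and Definition~\ref{def:branch}, the branch $B(r_j^L,s_j^L)$ is the part of $K_{\mathbf w}$ beyond the site $(j,L)$, and $B(r_j^0,s_j^0)$ is the part beyond $(j,0)$. So the outcome of $\mathsf G_j$ is $K_{\mathbf w}$, with the bridge from piece $j-1$ to piece $j$ as its central bridge. In particular, $K_{\mathbf w}$ is tame. Since Helper wins every $\mathsf G_j$, and the labeling $\xi_n$ does not depend on the choice of root, we have $c\le b_0$ at each of these bridges.

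Finally, let $Z':=\Omega\times\{0,\dots,L\}$. Let $\sigma'$ send $(\mathbf w,i)$ to $(\mathbf w,i+1)$ for $i<L$, and $(\mathbf w,L)$ to $((w_{j+1})_j,0)$. Assign to $(\mathbf w,i)$ the tree $K_{\mathbf w}$, rooted at the edge $(v_i,v_{i+1})$ of piece $0$ if $i<L$, and at the bridge from piece $0$ to piece $1$ if $i=L$. Condition (a) of Definition~\ref{def:line} holds by equivariance. Condition (b) holds because the shift on $U^\Z$ is topologically mixing and $\Omega$ is dense and invariant. The bridges satisfy (i). The other edges satisfy (ii), by the choice of $O$ and $b$.
\end{proof}

\section{Descent on ranks}\label{sec:descent}

We now iterate Proposition~\ref{prop:splice}. The result concerns any notion of an edge being settled at a finite stage.

\begin{theorem}\label{thm:descent}
Let $\cS$ be a coanalytic set of edge-rooted trees of finite stages. Suppose that
\begin{enumerate}
\item[(a)] every edge-rooted tree of finite stage that extends a member of $\cS$ is in $\cS$;
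\item[(b)] every edge-rooted $\omega$-tree extends a member of $\cS$.
\end{enumerate}
Then there is a line system all of whose edges are in $\cS$.
\end{theorem}

\begin{proof}
For edge-rooted trees $x,y$ of finite stages, write $y\prec x$ if $x\notin\cS$ and $y$ extends $x$ by exactly one stage. This relation is analytic. It is well-founded, since the union of an infinite descending sequence would be an edge-rooted $\omega$-tree which, by (a), violates (b). By the boundedness theorem \cite[31.1]{K}, its rank function $\rho$ takes countable values.

Trivial extensions always exist, so $\rho(x)=0$ exactly when $x\in\cS$. By (a), passing to an extension never increases $\rho$, and passing to a later stage strictly decreases it unless it is already $0$. Since
\[
\rho(x)\le\alpha\iff\forall y\,(y\prec x\implies\rho(y)<\alpha),
\]
induction on $\alpha<\omega_1$ shows that $\{\rho\le\alpha\}$ is coanalytic.

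Line systems exist by Example~\ref{ex:odometer}. Let $\alpha$ be the least ordinal such that some line system has all of its edges of rank $\le\alpha$. By the boundedness theorem again, $\alpha$ is countable. We must show that $\alpha=0$.

Suppose $\alpha>0$. Extending such a system trivially by one stage, we obtain a line system $Z$, say at stage $n$, all of whose edges have rank $<\alpha$. Fix an injection $\iota:\alpha\to\N$, and put $\beta(z):=\iota(\rho(T_z,e_z))$. This function is Baire measurable, because coanalytic sets have the Baire property.

For $m\ge n+1$, let $C_m$ be the set of edge-rooted $(n+1)$-trees whose trivial extension to stage $m$ lies in $\cS$. These sets are coanalytic, and by (a) and (b) they cover all edge-rooted $(n+1)$-trees. By the generalized reduction property \cite[35.1]{K}, they can be shrunk to a partition into coanalytic, hence Borel, sets. So there is a Borel function $c$ with $x\in C_{c(x)}$ for all $x$.

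Apply Proposition~\ref{prop:splice} to $Z$, $\beta$ and $c$, and extend the resulting line system trivially to stage $\max(b,n+1)$. Its edges of kind (i) now have rank $0$. The rank of each edge of kind (ii) is bounded by a member of the finite set $\iota^{-1}(\{0,\dots,b\})\subseteq\alpha$. So all of the ranks are bounded by a single ordinal below $\alpha$, a contradiction.
\end{proof}

\section{No finitary treeings or filtrations}\label{sec:main}

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] $R_\omega$ has no finitary Borel treeing.
\item[(b)] The restriction of $R_\omega$ to the $\omega$-trees has no filtration by finitary subrelations.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (b). Suppose $(F_k)_k$ is such a filtration. Put an edge-rooted $n$-tree $(T,e)$ in $\cS$ if $e\in F_n$ in every $\omega$-tree extending $T$. This set is coanalytic. It satisfies the hypotheses of Theorem~\ref{thm:descent}, because the $F_k$ are increasing, exhaustive and finitary. So some line system, say at stage $n$, has all of its edges in $\cS$. In the trivial extension of any of its trees to stage $\omega$, the entire line lies in one $F_n$-class. This contradicts the finiteness of $F_n$.

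For (a), suppose $A$ is a finitary Borel treeing. Put an edge-rooted $n$-tree $(T,e)$ in $\cS$ if the endpoints of $e$ are joined by a finite sequence of vertices of $T$, each consecutive pair of which is certified by $T$ to be in $A$. Again $\cS$ is coanalytic and closed under extensions. In an $\omega$-tree, the endpoints of an edge are joined by a finite $A$-path, and a single $n$-component certifies all of its steps for large $n$. So Theorem~\ref{thm:descent} gives a line system $Z$, say at stage $n$, with all of its edges in $\cS$.

For $z\in Z$, form an $(n+1)$-graph on $T_z\times\{0,1\}$ by joining $(v,0)$ to $(v,1)$ with an edge of color $n$, for every $v$. Let $\xi_n(v,d)$ be the digit $d$ followed by $\xi_{n-1}(v)$. Extend this graph trivially to stage $\omega$, and consider the tree $A$ on it.

Each $T_z\times\{d\}$ is an $n$-component isomorphic to $T_z$. So the $A$-path from $(v_i,d)$ to $(v_{i+1},d)$ stays inside it, for every $i$. The unions of these paths, for $d=0$ and $d=1$, are two disjoint subtrees of $A$. Let $(p(z),0)$ be the unique vertex of the first subtree that is $A$-closest to the second. Let $f(z)\in\Z$ be such that $v_{f(z)}$ is the vertex of the line closest to $p(z)$ in $T_z$.

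The function $f$ is Borel. The vertex $p(z)$ does not depend on the base point of the line, so $f(\sigma z)=f(z)-1$. On the other hand, $f$ is constant on a comeager subset of some nonempty open set $O$. By Definition~\ref{def:line}(b), $O\cap\sigma^{-L}O\ne\emptyset$ for some $L\ge1$. A generic $z$ in this intersection has $f(\sigma^Lz)=f(z)$, a contradiction.
\end{proof}

\section{Some consequences}

\subsection{Filtrations need not extend}

A single application of Proposition~\ref{prop:splice} gives a statement about arbitrary Borel filtrations.

\begin{corollary}\label{cor:extension}
There are hyperfinite Borel equivalence relations $F\subseteq E$ and a filtration $(F_k)_k$ of $F$, with $F_k$-classes of size at most $2^k$, such that for every filtration $(H_m)_m$ of $E$, some $F_k$ is contained in no $H_m$.
\end{corollary}

\begin{proof}
Let $E$ be the restriction of $R_3$ to the $3$-trees, and let $F$ be the relation of lying in the same $2$-component. Let $F_k$ consist of the pairs in $F$ whose $\xi_1$-labels agree at all coordinates $\ge k$.

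Given $(H_m)_m$, let $c(T,e)$ be the least $m$ with $e\in H_m$. On the line system of Example~\ref{ex:odometer}, let $\beta(z)$ be the least $k$ such that $z$ and $\sigma z$ agree at all coordinates $\ge k$. Proposition~\ref{prop:splice} gives $b$ and an infinite line in some $3$-tree, all of whose edges lie in $F_b\cup H_b$. If $F_b\subseteq H_m$, this line lies in a single class of $H_{\max(m,b)}$, which is impossible.
\end{proof}

Had such extensions always existed, the union problem would have a positive answer. Given $E_0\subseteq E_1\subseteq\dotsb$, one could then pass to subsequences to obtain filtrations $(F_k^n)_k$ of $E_n$ with $F_k^n\subseteq F_k^{n+1}$. The diagonal $(F_n^n)_n$ would be a filtration of the union.

\subsection{Comparison with the measured setting}

\begin{remark}\label{rmk:measure}
Both obstructions disappear modulo a null set, by standard arguments which we recall. Fix a Borel probability measure. We may assume it is quasi-invariant, so that every conull set contains an invariant conull Borel set.

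For Theorem~\ref{thm:main}, choose recursively a finite Borel relation $F_n\subseteq R_n$ containing the pullback of $F_{n-1}$, such that with probability at least $1-2^{-n}$ the root is $F_n$-related to all of its neighbors along colors $<n$. This is possible by \cite[Lemma~5.1]{MT}. The pullbacks of the $F_n$ to $X_\omega$ are finitary, and they exhaust $R_\omega$ almost everywhere. Extending a Borel spanning forest of $F_{n-1}$ to one of $F_n$ at each step gives a finitary forest which is a treeing almost everywhere.

For Corollary~\ref{cor:extension}, let $(F_k)_k$ be a filtration of $F\subseteq E$, let $(H_m)_m$ be a filtration of $E$, and let $\pi_k$ be a Borel selector for $F_k$. Choose $m_k\ge k$ so that $(x,\pi_kx)\in H_{m_k}$ with probability at least $1-2^{-k}$. The finite Borel equivalence relations
\[
H_k':=\{(x,y)\in E\mid (\pi_ix,\pi_iy)\in H_{m_i}\text{ for all }i\ge k\}
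\]
are increasing and satisfy $F_k\subseteq H_k'$. By the Borel--Cantelli lemma, they exhaust $E$ almost everywhere.
\end{remark}

\end{document}
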